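\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sm}{\wedge}
\newcommand{\MSO}{\mathit{MSO}}
\newcommand{\MSPL}{\mathit{MSPL}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\BC}{\mathit{BC}}
\newcommand{\MC}{\mathit{MC}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the odd torsion in PL cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Sullivan's splitting of the Thom spectrum $\MSPL$ at an odd prime $p$ traces the $p$-torsion in oriented piecewise linear cobordism back to the cokernel of $J$. Here the growth rate of the exponent of this torsion is determined: the largest order of a $p$-torsion class of dimension at most $n$ is $p^{n/(2p^2-2)+O(\log n)}$. The rate is attained in dimensions congruent to $3$ modulo $4$ and in no other residue class.
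\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, spectra are localized at $p$, and cohomology is taken modulo $p$. We write $q=2p-2$ and $d=2p^2-2$ for the degrees of $v_1$ and $v_2$, and $\ord$ for the $p$-adic valuation. Implied constants depend only on $p$. Consider the forgetful maps between the oriented cobordism rings
\[
\Omega_*^{\mathrm{SO}} \to \Omega_*^{\PL} \to \Omega_*^{\mathrm{Top}}.
\]
The first ring has no odd torsion, and the second map is an isomorphism at $p$~\cite{KS}. Williamson~\cite{Wil} identified $\Omega_*^{\PL}$ with $\pi_*\MSPL$ and found odd torsion in it. At the prime $2$ the Thom spectrum is a wedge of Eilenberg--Mac\,Lane spectra~\cite{BLP}. The $2$-primary structure and the torsion-free quotient are treated by Madsen and Milgram~\cite{MM}.

The odd torsion is the part that has resisted calculation. Sullivan~\cite{Sul} showed that $\MSPL\simeq\MSO\sm\MC$, where $\MC$ is a Thom spectrum over a space $\BC$ whose homotopy groups are the cokernel of $J$. Peterson~\cite{Pet} made calculations in low dimensions, and Tsuchiya~\cite{Tsu} found the Steenrod operations which annihilate the Thom class. Two basic questions remain. How large can the order of a torsion class of dimension $n$ be? In which dimensions do the largest orders occur? We know of no earlier determination of the growth rate.

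Let $p^{e(n)}$ be the exponent of the $p$-torsion subgroup of $\Omega_n^{\PL}$, or equivalently of $\Omega_n^{\mathrm{Top}}$. We prove the following.

\begin{theorem}\label{t:main}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] For every $k\geq1$ there is a class of order $p^k$ in $\Omega^{\PL}_{k(2p^2-2)-2p+1}$.
\item[(ii)] If $n\equiv3\pmod4$, then
\[
\left\lfloor\frac{n+2p-9}{2p^2-2}\right\rfloor\leq e(n)\leq\frac{n}{2p^2-2}+O(\log n).
\]
\item[(iii)] If $n\not\equiv3\pmod4$, then
\[
e(n)\leq\frac{n}{(p-1)(2p^2-2p-1)}+O(\log^3n).
\]
\end{enumerate}
\end{theorem}

The slope in (iii) is smaller than the slope in (ii) at every odd prime. For $p=3$ they are $1/22$ and $1/16$. We do not claim that (iii) is sharp.

The proof compares $\MSPL$ with $\MSPL\sm j$, where $j$ is the connective image of $J$ spectrum. The latter splits into two pieces by the Thom isomorphism, and the pieces are estimated separately. Section 2 extracts a logarithmic bound from the Brown--Gitler decomposition of connective $K$-theory cooperations, due to Adams~\cite{Ad}, Mahowald~\cite{Mah} and Kane~\cite{Kane}. Section 3 transfers this bound to cobordism by means of a vanishing line. Bounding exponents by vanishing lines is the method of Mathew~\cite{Mat} and Burklund~\cite{Bur}, and our localization argument is a relative of those in \cite{Mil} and \cite{BHS}. Section 4 bounds the exponent of the $j$-homology of $\BC$, starting from a doubling argument of Kuhn~\cite{Kuhn}. Section 5 constructs the classes in (i) and assembles the proof.

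\section{The algebraic estimate}

Let $\ell$ be the connective Adams summand. It is an $E_\infty$-ring spectrum~\cite{BR} with $\ell_*=\Zp[v]$ and $|v|=q$. The Adams operation $\psi=\psi^{1+p}$ multiplies $v$ by $g=(1+p)^{p-1}$, and the powers of $g$ are dense in $1+p\ZZ_p$. Write $\psi-1=v\theta$, and define $j$, $c$ and $I$ by the fiber sequences
\begin{equation}\label{e:fibers}
j\to\ell\xrightarrow{\theta}\Sigma^q\ell,\qquad c\to S\to j,\qquad I\to S\to\ell.
\end{equation}
The spectrum $j$ is an $E_\infty$-ring spectrum whose completion is the connective cover of the $K(1)$-local sphere. The homotopy groups of $c$ are finite, and the first nonzero one is generated by $\beta_1$ in degree $pq-2$. Fix a CW structure on $c$ of finite type with no cells below that degree, and let $c^{(n)}$ be the $n$-skeleton.

Call a map $f:A\to B$ \emph{$\ell$-null} if the composite $A\to B\to\ell\sm B$ is null. Equivalently, $\ell\sm f$ is null as a map of $\ell$-modules, or $f$ lifts to $I\sm B$. We will show that a small power of $p$ is $\ell$-null on $c^{(n)}$.

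Write $\pi_*(\ell\sm\ell)\otimes\QQ=\QQ[u,v]$, with $u$ and $v$ coming from the left and right factors.

\begin{theorem}[Adams {\cite[III.17]{Ad}}; see also \cite{Kane,CCW}]\label{t:adams}
The torsion in $\pi_*(\ell\sm\ell)$ is annihilated by $p$. A homogeneous polynomial $f\in\QQ[u,v]$ is in the image of $\pi_*(\ell\sm\ell)$ if and only if $f\in\Zp[u/p,v/p]$ and $f(1,w)\in\Zp$ for all $w\in1+p\Zp$.
\end{theorem}

Following \cite{CCW}, put
\[
\phi_k=\prod_{i=0}^{k-1}\frac{v-g^iu}{g^k-g^i}.
\]
Since $\ord(g^i-1)=1+\ord(i)$, the denominator has valuation $k+\ord(k!)$. In the next lemma, the basis elements with a fixed value of $k$ correspond to the $k^{\textrm{th}}$ Brown--Gitler summand of $\ell\sm\ell$.

\begin{lemma}\label{l:basis}
Modulo torsion, $\pi_*(\ell\sm\ell)$ has the basis
\[
p^{\max(0,\,\ord(k!)-i)}\,u^i\phi_k,\qquad i,k\geq0.
\]
The map $1\sm\theta$ sends $u^i\phi_0$ to zero, and $u^i\phi_k$ to a unit multiple of $u^i\phi_{k-1}$ for $k\geq1$.
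\end{lemma}

\begin{proof}
The polynomial $\phi_k(1,w)$ has degree $k$. It vanishes at $w=g^i$ for $i<k$, equals $1$ at $w=g^k$, and its values at the other powers of $g$ are Gaussian binomial coefficients. These polynomials are therefore a basis for the polynomials with integral values on $1+p\Zp$. Their numerators are monic, and so form a basis of $\Zp[w]$. Hence $\sum_k a_ku^{m-k}\phi_k$ meets both conditions of Theorem~\ref{t:adams} exactly when $\ord(a_k)\geq0$ and $\ord(a_k)\geq k+\ord(k!)-m$ for all $k$.

Rationally, $1\sm\theta$ sends $f$ to $(f(u,gv)-f(u,v))/v$. It takes the numerator of $\phi_k$ to $g^k-1$ times the numerator of $\phi_{k-1}$. The valuation of $g^k-1$ is the difference of the valuations of the two denominators.
\end{proof}

For $n\geq1$ put $r(n)=3\lfloor\log_pn\rfloor+6$.

\begin{proposition}\label{p:lnull}
The map $c^{(n)}\to c^{(n+1)}$ given by $p^{r(n)}$ times the inclusion is $\ell$-null.
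\end{proposition}

\begin{proof}
Since $\Sigma c=j/S$, there is a fiber sequence
\[
\ell\sm\Sigma c\to\ell\sm(\ell/S)\to\Sigma^q\ell\sm\ell.
\]
The middle term is the complement of the unit summand in $\ell\sm\ell$. Modulo torsion, its homotopy has as a basis the elements of Lemma~\ref{l:basis} with $k\geq1$. The second map is injective on this lattice. In degree $m$, the cokernel of the map of lattices is a sum of cyclic groups of order at most $p^{\ord(k)}$, where $1\leq k\leq m/q$. The torsion contributes at most a factor of $p$ to the exponent of the kernel, and another to that of the cokernel. The group $\pi_m(\ell\sm c)$ is an extension of the kernel in degree $m+1$ by the cokernel in degree $m+2$. For $m\leq n$ it is therefore annihilated by $p^{\lfloor\log_pn\rfloor+2}$.

The ring $\ell_*$ has global dimension $2$, so a composite of three $\ell$-module maps which vanish on homotopy is null. Thus $p^{r(n)}$ is null on $\tau_{\leq n}(\ell\sm c)$. Finally, the maps
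\[
[c^{(n)},\ell\sm c^{(n+1)}]\to[c^{(n)},\ell\sm c]\to[c^{(n)},\tau_{\leq n}(\ell\sm c)]
\]
are injective for dimensional reasons.
\end{proof}

\section{The topological estimate}

Recall that $\MSO$ is an $E_\infty$-ring spectrum and a wedge of suspensions of $\BP$. We have
\[
\pi_*\MSO=\BP_*[x_i],\qquad\pi_*(\ell\sm\MSO)=\ell_*[t_1,t_2,\dots][x_i],
\]
with one generator $x_i$ in each positive degree $4i$ not of the form $2p^k-2$. Let $E$ be the exterior algebra on the Milnor primitives $Q_2,Q_3,\dots$. For a connective spectrum $B$ of finite type, change of rings shows that the Adams $E_2$-term of $\MSO/(p,v_1)\sm B$ is a sum of nonnegative suspensions of $\Ext_E(H^*B,\FF_p)$. This has two consequences.
\begin{enumerate}
\item[(V1)] The $E_2$-term vanishes in stem $k$ and filtration $s$ whenever $sd>k$.
\item[(V2)] If $H^*B$ is free over $E$, the $E_2$-term vanishes for all $s>0$.
\end{enumerate}

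To keep track of Adams filtration we use $\FF_p$-synthetic spectra~\cite{Pst}, \cite[\S9]{BHS}. They form a stable symmetric monoidal category which receives a symmetric monoidal functor $\nu$ from spectra. This functor preserves filtered colimits, and also those cofiber sequences which are short exact in homology. We grade homotopy groups by stem and filtration, so that $\pi_{k,s}\mathcal X=[\Sigma^{-s}\nu S^{k+s},\mathcal X]$ and suspension has bidegree $(1,-1)$. There is a class $\tau$ of bidegree $(0,-1)$ such that $\pi_{*,*}(\nu X/\tau)$ is the Adams $E_2$-term of $X$. Inverting $\tau$ gives a map $\pi_{k,s}\nu X\to\pi_kX$ whose image lies in Adams filtration at least $s$. All objects below are built from the bigraded spheres, so $\pi_{*,*}$ detects equivalences between them.

The classes $p$ and $v_1$ have Adams filtration one. The cofiber sequences defining $S/p$ and $\MSO/v_1$ give lifts $\tv_0\in\pi_{0,1}\nu\MSO$ and $\tv_1\in\pi_{q,1}\nu\MSO$, for which
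\[
\nu\MSO/(\tv_0,\tv_1)\simeq\nu(\MSO/(p,v_1)).
\]

\begin{lemma}\label{l:split}
Let $\mathcal Y$ be a $\nu\MSO$-module and let $a,m\geq1$. If $\mathcal W$ is either
\[
\tv_0^{-1}\mathcal Y/\tau^m\qquad\text{or}\qquad\tv_1^{-1}\mathcal Y/(\tau^m,\tv_0^a),
\]
then the unit map $\mathcal W\to\mathcal W\otimes\nu\ell$ is a split monomorphism.
\end{lemma}

\begin{proof}
The Adams spectral sequences of $\MSO$ and $\ell\sm\MSO$ collapse. The unit induces a map of $E_2$-terms
\[
\FF_p[a_0,a_1,a_2,\dots][x_i]\to\FF_p[w_0,w_1][t_1,t_2,\dots][x_i],
\]
where $a_k$ detects $v_k$, and $w_0,w_1$ detect $p,v$. With $v_0=p$ and $t_0=1$, the right unit of $\BP$ satisfies $\eta_R(v_k)\equiv\sum_iv_it_{k-i}^{p^i}$ modulo $(p,v_1,v_2,\dots)^2$; see \cite[\S4.3]{Rav}. For $i\geq2$ the image of $v_i$ in $\ell_*$ is divisible by $v^2$. The map is therefore given by
\[
a_0\mapsto w_0,\qquad a_k\mapsto w_0t_k+w_1t_{k-1}^p\quad(k\geq1).
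\]
After inverting $a_0$, the target is free over the source on the powers of $t_1$. The class $a_0$ is a nonzerodivisor on both sides. After dividing it out and inverting $a_1$, the target is free on the monomials in the $t_k$ with all exponents less than $p$.

Let $\mathcal F_0$ and $\mathcal F_1$ be the free $\nu\MSO$-modules on these two sets of monomials. The monomials are homotopy classes of $\ell\sm\MSO$, so they define module maps $\mathcal F_i\to\nu\MSO\otimes\nu\ell$. Each restricts to the unit on the summand indexed by $1$. If $\mathcal K_i$ denotes the cofiber, we have shown that $\tv_0^{-1}\mathcal K_0/\tau$ and $\tv_1^{-1}\mathcal K_1/(\tau,\tv_0)$ vanish. The same then holds with $\tau^m$ and $\tv_0^a$ in place of $\tau$ and $\tv_0$. So in either case $\mathcal W\otimes\nu\ell\simeq\mathcal W\otimes_{\nu\MSO}\mathcal F_i$, and the unit is the inclusion of a summand.
\end{proof}

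\begin{proposition}\label{p:vanish}
Let $B$ be connective of finite type and put $X=\MSO\sm B$. Suppose $x\in\pi_nX$ lifts to $X\sm I\sm I$. Then $p^{\lfloor n/d\rfloor}x=0$. If $H^*B$ is free over $E$, then $x=0$.
\end{proposition}

\begin{proof}
Put $k=\lfloor n/d\rfloor$ in the first case and $k=0$ in the second, and let $s=k+2$. Let $\mathcal I$ be the fiber of $\nu S\to\nu\ell$. As $S\to\ell$ is injective in homology, $\mathcal I\simeq\Sigma^{0,1}\nu I$. The lift of $x$, multiplied by $\tv_0^k$, is thus a class in $\pi_{n,s}(\nu X\otimes\mathcal I\otimes\mathcal I)$. Its image $y\in\pi_{n,s}\nu X$ represents $p^kx$.

Fix $m\geq1$ and put $\mathcal X=\nu X/\tau^m$. Let $y_1\in\pi_{n,s}(\mathcal X\otimes\mathcal I)$ and $y_0\in\pi_{n,s}\mathcal X$ be the images of our class. Then $y_1$ maps to zero in $\mathcal X\otimes\mathcal I\otimes\nu\ell$. By Lemma~\ref{l:split} it is annihilated by $\tv_0^a$ for some $a\geq1$. Hence it is the Bockstein of a class
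\[
z_1\in\pi_{n+1,\,s+a-1}(\mathcal X/\tv_0^a\otimes\mathcal I).
\]
The image $z_0$ of $z_1$ in the homotopy of $\mathcal X/\tv_0^a$ has Bockstein $y_0$, and it maps to zero in $\mathcal X/\tv_0^a\otimes\nu\ell$. By Lemma~\ref{l:split} again, it is annihilated by $\tv_1^b$ for some $b\geq1$. So $z_0$ is the Bockstein of a class in
\begin{equation}\label{e:group}
\pi_{n+2+qb,\;s+a+b-2}\bigl(\mathcal X/(\tv_0^a,\tv_1^b)\bigr).
\end{equation}

The object $\mathcal X/(\tv_0^a,\tv_1^b)$ has a finite filtration whose quotients are copies of $\nu(X/(p,v_1))/\tau$. They are indexed by the monomials $\tau^l\tv_0^i\tv_1^{b-h}$ with $0\leq l<m$, $0\leq i<a$ and $1\leq h\leq b$. The copy with this index contributes to (\ref{e:group}) the $E_2$-term of $X/(p,v_1)$ in stem $n+2+qh$ and filtration
\[
s+(a-i)+h-2+l\geq k+1+h.
\]
In the second case this vanishes by (V2). In the first case it vanishes by (V1), because $(k+1)d>n$ and $hd\geq2+qh$.

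Thus $y_0=0$, so $y$ is divisible by $\tau^m$. Since $m$ was arbitrary, $p^kx$ has infinite Adams filtration. As $X$ is connective of finite type, $p^kx=0$.
\end{proof}

\begin{corollary}\label{c:c}
Let $B$ be connective of finite type. Then $\pi_n(\MSO\sm B\sm c)$ is annihilated by $p^{2r(n+1)+\lfloor n/d\rfloor}$. If $H^*B$ is free over $E$, it is annihilated by $p^{2r(n+1)}$.
\end{corollary}

\begin{proof}
Any class $x$ comes from $\MSO\sm B\sm c^{(n)}$. Two applications of Proposition~\ref{p:lnull} lift $p^{2r(n+1)}x$ to $\MSO\sm B\sm c\sm I\sm I$. Now apply Proposition~\ref{p:vanish} to $B\sm c$. Since $E$ is a Hopf algebra, $H^*(B\sm c)$ is free over $E$ whenever $H^*B$ is.
\end{proof}

\section{The $j$-homology of $\BC$}

Let $\BC$ be the fiber of the infinite loop map $BGL_1S\to BGL_1j$, and put $C=\Omega\BC$. The space $\BC$ classifies $j$-oriented spherical fibrations, and is the space usually called $B\operatorname{Coker}J$; see \cite[Chapters V and VIII]{May}. Its first nonzero homotopy group is in degree
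\[
\gamma=pq-1=2p^2-2p-1.
\]
We write $[k]$ for the $k^{\textrm{th}}$ power map of $\BC$ or $C$.

Call a map $Y\to Y'$ of pointed spaces \emph{$n$-null} if the induced map $\Sigma^\infty Y\to\tau_{\leq n}(\ell\sm Y')$ is null. This can be checked on the $n$-skeleton of $Y$, and it is preserved by composition on either side. The first goal is to show that $[p^a]$ is $n$-null on $\BC$ for a small value of $a$. Fix $n\geq2$ and put $s=\lfloor\log_2n\rfloor+1$, so that $2^s>n$.

\begin{lemma}[Kuhn \cite{Kuhn}]\label{l:kuhn}
If $X_0\to X_1\to\dots\to X_s$ are $\ell$-null maps of $0$-connected spectra, then $\Omega^\infty X_0\to\Omega^\infty X_s$ is $n$-null.
\end{lemma}

\begin{proof}
We recall the argument, since we need it for maps and not only for homotopy classes. A nonunital $E_\infty$-$\ell$-algebra $A$ has a natural filtration by algebras $A=A^1\leftarrow A^2\leftarrow\cdots$ with the following properties~\cite{KP,Kuhn}.
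\begin{enumerate}
\item[(a)] $A^2$ is the fiber of the map from $A$ to its module $QA$ of derived indecomposables, regarded as a trivial algebra.
\item[(b)] If $A$ is $1$-connective, then $A^k$ is $k$-connective.
\item[(c)] A lift of an algebra map $A\to B$ to $B^2$ induces lifts $A^k\to B^{2k}$ for all $k$.
\end{enumerate}
Let $A_i$ be the augmentation ideal of $\ell\sm(\Omega^\infty X_i)_+$. Its underlying module is $\ell\sm\Omega^\infty X_i$, and $QA_i\simeq\ell\sm X_i$ naturally~\cite{BM}. The algebra map $A_{i-1}\to A_i\to QA_i$ is adjoint to the null map $QA_{i-1}\to QA_i$. By (a), $A_{i-1}\to A_i$ lifts to $A_i^2$. By (c), $A_0\to A_s$ factors through $A_s^{2^s}$, which is $(n+1)$-connective by (b).
\end{proof}

\begin{lemma}\label{l:C}
There is an integer $b=O(\log^2n)$ such that $[p^b]:C\to C$ is $n$-null.
\end{lemma}

\begin{proof}
Put $b_0=s\cdot r(n+s)$. Apply Lemma~\ref{l:kuhn} to the chain $c^{(n)}\to\dots\to c^{(n+s)}$ in which every map is $p^{r(n+s)}$ times the inclusion. These maps are $\ell$-null by Proposition~\ref{p:lnull}. The $n$-skeleton of $\Omega^\infty c$ lifts to $\Omega^\infty c^{(n)}$, so the self-map $\Omega^\infty(p^{b_0})$ of $\Omega^\infty c$ is $n$-null.

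It remains to compare the additive and multiplicative structures. The $E_\infty$-ring $S\times_jS$ is augmented over $S$ with augmentation ideal $c$, and $C$ is the fiber of the split map $GL_1(S\times_jS)\to GL_1S$. For a pointed connected complex $Y$, the group $[Y,C]$ is therefore the group of units $1+\tilde c^{\,0}(Y)$. The assignment $1+x\mapsto x$ identifies the spaces $C$ and $\Omega^\infty c$.

Let $Y$ be the $n$-skeleton of $C$, and let $1+x$ be the inclusion. For $k>n$ the reduced diagonal $Y\to Y^{\sm k}$ is null, so $x^k=0$. Put $b=b_0+\lfloor\log_pn\rfloor$. Then $p^{b_0}$ divides $\binom{p^b}{k}$ for $1\leq k\leq n$, and hence $(1+x)^{p^b}=1+p^{b_0}y$ for some $y$. Thus the restriction of $[p^b]$ to $Y$ factors through $\Omega^\infty(p^{b_0})$.
\end{proof}

To deloop this statement we use a second doubling argument. It is a version for local systems of the additivity of category weight under products~\cite{Rud}.

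\begin{lemma}\label{l:deloop}
Let $f$ be a pointed self-map of a simply connected space $Y$. If $\Omega f$ is $n$-null, then the $s$-fold iterate $f^s$ is $n$-null.
\end{lemma}

\begin{proof}
We work with local systems of $\ell$-modules on $Y$. Let $\mathbf1$ be the constant system $\ell$, and let $i$ be the inclusion of the base point. Form the cofiber sequence
\[
i_!\ell\to\mathbf1\xrightarrow{\beta}\mathcal J.
\]
The stalk of $\mathcal J$ at the base point is $\Sigma\ell\sm\Omega Y$. The map of path fibrations induced by $f$ gives a map $\varphi:\mathcal J\to f^*\mathcal J$ with $f^*\beta=\varphi\beta$. Its stalk is $\Sigma\ell\sm\Omega f$.

By hypothesis, $\mathcal J\to\tau_{\leq n}f^*\mathcal J$ is null at the base point. By adjunction it is null on $i_!i^*\mathcal J\simeq i_!\ell\otimes\mathcal J$. It therefore factors through $\beta\otimes1:\mathcal J\to\mathcal J\otimes\mathcal J$.

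Now pass to the category of connective $n$-truncated local systems, with tensor product $\tau_{\leq n}(-\otimes-)$. There $f^*\beta$ factors through $\beta^{\otimes2}$. Since $f^*$ is symmetric monoidal, induction shows that $(f^s)^*\beta$ factors through $\beta^{\otimes2^s}$. The target $\mathcal J^{\otimes2^s}$ is $2^s$-connective, so its truncation is zero. Hence $(f^s)^*\beta$ is null in the truncated category.

The canonical map $\Sigma^\infty Y_+\to\tau_{\leq n}(\ell\sm Y)$ can be viewed as a map $\kappa$ from $\mathbf1$ to a constant $n$-truncated system. It is null at the base point, so it factors through $\beta$. Therefore $(f^s)^*\kappa$ is null, which is the assertion.
\end{proof}

The last step converts a bound on power maps into a bound on additive orders. The arithmetic is the same as in the $K$-theory of lens spaces~\cite{Kam}.

\begin{proposition}\label{p:BC}
For every connective spectrum $X$, the group $\pi_n(X\sm j\sm\BC)$ is annihilated by $p^k$, where
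\[
k=\frac{n}{(p-1)\gamma}+O(\log^3n).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:C} and~\ref{l:deloop}, $[p^{sb}]$ is $n$-null on $\BC$. So it induces zero on $\pi_m(X'\sm\ell\sm\BC)$ for $m\leq n$ and every connective $X'$. Put $a=2sb=O(\log^3n)$. By the first sequence in (\ref{e:fibers}), $[p^a]$ induces zero on $\pi_n(X'\sm j\sm\BC)$.

The diagonal $\Delta$ and the product $\mu$ of $\BC$ define a convolution $\alpha*\alpha'=\mu(\alpha\sm\alpha')\Delta$ on self-maps of $\Sigma^\infty\BC_+$. Let $\rho$ be the linear map on $\Zp[\sigma]$ with $\rho(\sigma^i)=[i]$. It takes products to convolutions, and $\rho(\sigma-1)$ is the projection onto the summand $\Sigma^\infty\BC$.

Put $K=\lfloor n/\gamma\rfloor$, and let $P$ be any polynomial. The map $\rho((\sigma^{p^a}-1)P)$ factors through the self-map $[p^a]\sm1$ of $\Sigma^\infty\BC\sm\BC_+$. The map $\rho((\sigma-1)^{K+1}P)$ factors through $\Sigma^\infty\BC^{\sm(K+1)}\sm\BC_+$, which is $(n+1)$-connective. Both induce zero on $\pi_n(X\sm j\sm\BC_+)$. So it suffices to show that, for $h=\lceil K/(p-1)\rceil$,
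\begin{equation}\label{e:ideal}
p^{a+h}(\sigma-1)\in\bigl(\sigma^{p^a}-1,\ (\sigma-1)^{K+1}\bigr).
\end{equation}

Let $\mathcal O=\Zp[\sigma]/(1+\sigma+\dots+\sigma^{p^a-1})$. It is a subring of $\widetilde{\mathcal O}=\prod_{i=1}^a\Zp[\zeta_{p^i}]$ which maps onto each factor. The idempotents in the rational group ring of $\ZZ/p^a$ have denominators dividing $p^a$, so $p^a\widetilde{\mathcal O}\subset\mathcal O$. In $\widetilde{\mathcal O}$ the element $(\sigma-1)^{p-1}$ divides $p$. Hence $p^{a+h}\in(\sigma-1)^K\mathcal O$. Multiplying by $\sigma-1$ gives (\ref{e:ideal}).
\end{proof}

\section{The torsion in $\Omega_*^{\PL}$}

Let $\MC$ be the Thom spectrum of $\BC\to BGL_1S$. It is a connective $E_\infty$-ring spectrum of finite type. It has an orientation $\MC\to j$, and hence a Thom isomorphism $j\sm\MC\simeq j\sm\BC_+$. We need two classical results.

\begin{theorem}[Sullivan \cite{Sul}; see {\cite[Chapter 5]{MM}} and {\cite[Chapter V]{May}}]\label{t:sul}
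At an odd prime there is an equivalence $\MSPL\simeq\MSO\sm\MC$.
\end{theorem}

\begin{theorem}[Tsuchiya \cite{Tsu}]\label{t:tsu}
The annihilator of the Thom class of $\MSPL$ in the mod $p$ Steenrod algebra is the left ideal generated by $Q_0$ and $Q_1$.
\end{theorem}

\begin{corollary}\label{c:free}
$H^*\MC$ is free over $E$.
\end{corollary}

\begin{proof}
The left ideal in Theorem~\ref{t:tsu} meets $E$ trivially, and the $Q_i$ act trivially on $H^*\MSO$. So $E$ acts freely on the Thom class of $\MC$. Since $H^*\MC$ is a connected module coalgebra over $E$, it is free by Milnor and Moore~\cite[Theorem 4.4]{MiMo}.
\end{proof}

The classes in the next proposition are analogues of the Greek letter fractions $v_2^k/p^kv_1$ of \cite{MRW}.

\begin{proposition}\label{p:lower}
Let $\xi\in\pi_m\MSO$ be a monomial in the $x_i$, and let $k\geq1$. Then $\pi_{m+kd-2p+1}(\MSO\sm\MC)$ contains an element of order $p^k$.
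\end{proposition}

\begin{proof}
Put $R=\MSO\sm\MC$. The groups $\pi_*(\MSO\sm\ell)$ are torsion free and lie in degrees divisible by $4$. So the even part of $\pi_*(\MSO\sm j)$ is the kernel of $1\sm\theta$. Rationally this kernel is $\pi_*\MSO$, and by the Hattori--Stong theorem the same is true integrally. The orientation of $\MC$ therefore gives a $\pi_*\MSO$-linear retraction
\begin{equation}\label{e:retract}
\pi_{2*}R\to\pi_{2*}(\MSO\sm j)=\pi_{2*}\MSO.
\end{equation}

As $2$ is invertible, $\MSO/v_1$ is an associative and commutative $\MSO$-ring spectrum~\cite[V.4]{EKMM}, and hence so is $R/v_1$. The class $v_2$ has positive Adams filtration. By (V2) and Corollary~\ref{c:free}, it vanishes in $\pi_*R/(p,v_1)$. So $v_2=ph$ for some $h\in\pi_d(R/v_1)$. Let $\partial:R/v_1\to\Sigma^{q+1}R$ be the boundary map, and put
\[
z=\partial(\xi h^k)\in\pi_{m+kd-2p+1}R.
\]
Then $p^kz=\partial(\xi v_2^k)=0$.

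Suppose that $p^{k-1}z=0$. Then $p^{k-1}\xi h^k$ is the reduction of a class $y\in\pi_*R$, and $\xi v_2^k=py+v_1y'$ for some $y'\in\pi_*R$. Both $y$ and $y'$ have even degree. Applying (\ref{e:retract}) puts $\xi v_2^k$ in the ideal $(p,v_1)$ of $\pi_*\MSO$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:sul} we may replace $\MSPL$ by $R=\MSO\sm\MC$. Part (i) is Proposition~\ref{p:lower} with $\xi=1$.

Suppose $n\equiv3\pmod4$, and let $k=\lfloor(n+2p-9)/d\rfloor$. We may assume $k\geq1$. Then $m=n-kd+2p-1$ is a multiple of $4$ and is at least $8$. There is a monomial $\xi$ of degree $m$: use $x_1$ if $p\geq5$, and $x_2,x_3$ if $p=3$. This gives the lower bound in (ii).

For the upper bounds, the Thom isomorphism gives an exact sequence
\begin{equation}\label{e:final}
\pi_n(R\sm c)\to\pi_nR\to\pi_n(\MSO\sm j)\oplus\pi_n(\MSO\sm j\sm\BC).
\end{equation}
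By Corollaries~\ref{c:c} and~\ref{c:free}, the group on the left is annihilated by $p^{2r(n+1)}$. Let $p^{e'(n)}$ be the exponent of the torsion in $\pi_n(\MSO\sm j)$. Proposition~\ref{p:BC} now gives
\begin{equation}\label{e:max}
e(n)\leq2r(n+1)+\max\left\{e'(n),\ \frac{n}{(p-1)\gamma}+O(\log^3n)\right\}.
\end{equation}

If $n\not\equiv3\pmod4$, then $\pi_{n+1}(\MSO\sm\Sigma^q\ell)=0$. So $\pi_n(\MSO\sm j)$ embeds in the torsion-free group $\pi_n(\MSO\sm\ell)$, and $e'(n)=0$. This proves (iii).

In general, $\pi_n\MSO$ is torsion free, and it injects into $\pi_n(\MSO\sm j)$ because $c$ is rationally trivial. The torsion of $\pi_n(\MSO\sm j)$ therefore injects into $\pi_{n-1}(\MSO\sm c)$. Corollary~\ref{c:c} with $B=S$ gives $e'(n)\leq n/d+2r(n)$. Finally,
\[
(p-1)\gamma-d=(p-1)(2p^2-4p-3)>0
\]
for $p\geq3$. So for large $n$ the second entry of the maximum in (\ref{e:max}) is less than $n/d$, and $e(n)\leq n/d+4r(n+1)$. This proves (ii).
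\end{proof}

\begin{remark}
The first component of the second map in (\ref{e:final}) is a $K$-theoretic invariant $\pi_n\MSPL\to\pi_n(\MSO\sm j)$ of PL manifolds. The proof shows that the exponent of its kernel satisfies the bound of Theorem~\ref{t:main}(iii) in every dimension. In particular, for large $n\equiv3\pmod4$ the invariant is nonzero on every class of maximal order. The linear term in Proposition~\ref{p:BC} uses only the connectivity of $\BC$. We do not know whether it can be replaced by $o(n)$.
\end{remark}

\end{document}
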